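\documentclass[10pt,oneside,reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\Prob}{\mathbb P}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\T}{\mathbb T}
\newcommand{\cP}{\mathcal P}
\newcommand{\cB}{\mathcal B}

\title[A short proof of the Odlyzko--Poonen conjecture]
{A short elementary proof of the Odlyzko--Poonen conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Kogler recently proved the conjecture of Odlyzko and Poonen that almost all
$0,1$ polynomials with constant coefficient $1$ are irreducible. He showed that
the proportion of reducible ones in degree $n$ is $\sqrt{2/(\pi n)}+O(1/n)$.
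We give a short, elementary and self-contained proof of this formula.
\end{abstract}
\maketitle

\section{Introduction}

Write $\cP_n$ for the set of the $2^{n-1}$ polynomials
\[
1+p_1x+\dots+p_{n-1}x^{n-1}+x^n,\qquad p_1,\dots,p_{n-1}\in\{0,1\},
\]
and let $P_n$ be a uniformly random element of $\cP_n$. The conjecture that
$P_n$ is irreducible with probability $1-o(1)$ goes back to Odlyzko and Poonen
\cite{OP93}. Konyagin \cite{Kon99} showed that this probability is
$\gg1/\log n$, and Bary-Soroker, Koukoulopoulos and Kozma \cite{BSKK23} showed
that factors of degree below a small multiple of $n$ are unlikely. Under the
Riemann hypothesis for Dedekind zeta functions, Breuillard and Varj\'u
\cite{BV19} obtained the conjecture with its sharp rate. The hypothesis was
removed in September 2026 by Kogler \cite{Kog26}, who credits the proofs to
GPT-6 Astra.

The purpose of this paper is to give a simpler proof of his main result,
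\cite[Theorem 1.1]{Kog26}.

\begin{theorem}\label{thm:main}
The probability that $P_n$ is irreducible over $\Q$ tends to $1$ as
$n\to\infty$. More precisely,
\[
\Prob(P_n\text{ is reducible over }\Q)=\sqrt{\frac{2}{\pi n}}+O(n^{-1}).
\]
\end{theorem}

Let $A^*(x)=x^{\deg A}A(1/x)$ be the reversal of a polynomial $A$, and call $A$
reciprocal if $A=A^*$. The proof in \cite{Kog26} has three parts.
Nonreciprocal factors are excluded by an analysis of the coefficients of
$P_nP_n^*$ modulo $4$. Reciprocal noncyclotomic factors are excluded using
Dobrowolski's lower bound for the Mahler measure \cite{Dob79}, a lemma of
\cite{BV19} on powers of conjugate algebraic numbers, and conditioning on
$P_n+P_n^*$. For cyclotomic factors, further estimates are quoted from
\cite{BV19}. We use none of these ingredients. They are replaced by two
observations, which we now outline.

The first concerns nonreciprocal factors. By an argument of Ljunggren
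\cite{Lju60} and Filaseta \cite{Fil99}, if $P_n=AB$, then $A^*B$ is again a
$0,1$ polynomial. In other words, multiplying $P_n$ by the integer power series
$R=A^*/A$ leaves all coefficients in $\{0,1\}$. For a fixed $R\ne1$ this is
unlikely for a simple reason: adding a nonzero integer to a fair bit takes it
out of $\{0,1\}$ at least half of the time. Of course $R$ depends on $P_n$.
The point is that its first coefficients can be computed from $A$ and the
\emph{top} coefficients of $B$, all taken modulo $2$. This leaves the
\emph{bottom} coefficients of $B$ modulo $2$ available as fresh random bits,
and leads to the following estimate.

\begin{theorem}\label{thm:nonreciprocal}
There is an absolute constant $c>0$ such that, with probability
$1-O(e^{-c\sqrt n})$, every monic divisor of $P_n$ in $\Z[x]$ of degree at
most $n/2$ is reciprocal.
\end{theorem}

The second observation is that cyclotomic factors need not be distinguished
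from other reciprocal factors. Counting modulo $2$ shows that a reciprocal
divisor of degree $2h$ occurs with probability at most $2^{-h}$, which is
enough for $h>\log_2n$. For smaller $h$, a union bound over all candidates
succeeds. There are at most $O(h)^h\,2^{h^2/2}$ of them, each divides $P_n$
with probability at most $(4h/n)^h$, and $2^{h/2}\le\sqrt n$ in this range.

Several ideas come from earlier work. From \cite{Kog26} we keep the plan of
combining the Ljunggren--Filaseta argument with a count of pairs of factors
over $\F_2$. We also keep the use of an early disagreement between a factor and
its reversal, the successive exposure of coefficients, and the count modulo $2$
of reciprocal divisors of large degree. Union bounds over factors of small
degree appear in \cite{Kon99} and \cite{OW19}, and for counting integer
polynomials by power sums of their roots see \cite{DK98}.
Lemma~\ref{lem:fixed} is an inequality of Hal\'asz type \cite{Hal77} with its
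standard proof; compare \cite{FJZ22} and, over finite fields, \cite{HPX23}.
All of these steps are proved below. The only outside facts we need are
textbook ones, such as Gauss's lemma, Newton's identities and Stirling's
formula.

The paper \cite{Kog26} contains two further theorems, on the noncyclotomic part
of $P_n$ and on recovering $P_n$ from $P_nP_n^*$ modulo $4$. We neither use nor
reprove them.

\subsection*{Conventions}
Throughout, $n$ is sufficiently large, implied constants are absolute, and
divisors of elements of $\cP_n$ are monic and lie in $\Z[x]$. Every such
divisor $A$ satisfies $A(0)=1$. Indeed, $A(0)$ divides $1$, and it is positive
because $A$ is monic and has no root in $[0,\infty)$. On monic polynomials with
constant coefficient $1$, reversal is a multiplicative involution that commutes
with reduction modulo $2$.

\section{Proof of Theorem~\ref{thm:nonreciprocal}}

We begin with the statement about power series on which the proof rests.

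\begin{proposition}\label{prop:series}
Let $1\le t\le m$ be integers, and fix $R\in1+x\Z[[x]]$ with
$R\not\equiv1\pmod{x^{t+1}}$. Let $F=1+p_1x+\dots+p_mx^m$, where the $p_i$ are
independent fair bits. Then the coefficients of $x,\dots,x^m$ in $RF$ all lie
in $\{0,1\}$ with probability at most $(3/4)^{\lfloor m/(t+1)\rfloor}$.
\end{proposition}

\begin{proof}
Write $R=1+r_jx^j+r_{j+1}x^{j+1}+\cdots$ with $1\le j\le t$ and $r_j\ne0$, and
put $p_0=1$. For $1\le k\le m-t$, the coefficient of $x^{k+j}$ in $RF$ is
\[
p_{k+j}+w_k,\qquad\text{where}\qquad
w_k=r_jp_k+r_{j+1}p_{k-1}+\dots+r_{j+k}p_0 .
\]
Fix $p_1,\dots,p_{k-1}$. At least one value of $p_k$ makes $w_k\ne0$. Then at
least one value of $p_{k+j}$ makes $p_{k+j}+w_k\notin\{0,1\}$, namely $1$ if
$w_k>0$ and $0$ if $w_k<0$. So, whatever the earlier bits are, revealing the
block $p_k,\dots,p_{k+t}$ exhibits a coefficient outside $\{0,1\}$ with
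probability at least $1/4$. Apply this to $\lfloor m/(t+1)\rfloor$ disjoint
blocks in increasing order.
\end{proof}

The next lemma is the argument of Ljunggren and Filaseta
\cite{Lju60,Fil99}; see also \cite[Lemma 3.1]{Kog26}.

\begin{lemma}\label{lem:reverse}
Let $P=AB\in\cP_n$ with $A,B\in\Z[x]$ monic. Then $A^*B$, $AB^*$ and $A^*B^*$
belong to $\cP_n$.
\end{lemma}

\begin{proof}
Write $P=\sum p_ix^i$, and let $Q=\sum q_ix^i$ be one of the three products.
It is monic of degree $n$, and $Q(0)=1$. From $Q(1)=P(1)$ we get
$\sum q_i=\sum p_i$, and from the middle coefficient of $QQ^*=PP^*$ we get
$\sum q_i^2=\sum p_i^2$. Hence $\sum(q_i^2-q_i)=\sum(p_i^2-p_i)=0$. As the
$q_i$ are integers, each of them is $0$ or $1$.
\end{proof}

Let $\cB_d\subset\F_2[x]$ be the set of the $2^{d-1}$ polynomials of degree
$d\ge1$ with constant coefficient $1$. For $f\in\F_2[x]$, we write $s(f)$ for
the unique $0,1$ polynomial in $\Z[x]$ that reduces to $f$.

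\begin{proof}[Proof of Theorem~\ref{thm:nonreciprocal}]
Fix $1\le d\le n/2$ and put $e=n-d$. Suppose that $P=AB\in\cP_n$, where
$\deg A=d$ and $A\ne A^*$. Let $a\in\cB_d$ and $b\in\cB_e$ be the reductions of
$A$ and $B$. By Lemma~\ref{lem:reverse}, each of $AB$, $A^*B$, $AB^*$, $A^*B^*$
is recovered from its reduction by applying $s$. Since $A^*B\ne AB$, it follows
that
\begin{equation}\label{eq:pair}
a\ne a^*\qquad\text{and}\qquad
\frac{s(a^*b^*)}{s(ab^*)}\cdot s(ab)=s(a^*b).
\end{equation}

Now let $(a,b)$ be uniformly random in $\cB_d\times\cB_e$, with coefficients
$a_i$ and $b_i$, and let $E$ be the event \eqref{eq:pair}. Every $P$ as above
equals $s(ab)$ for some pair in $E$, and
$|\cB_d\times\cB_e|=2^{n-2}\le|\cP_n|$. Therefore $P_n$ has a nonreciprocal
divisor of degree $d$ with probability at most $\Prob(E)$. With
$t=\lfloor\sqrt n\rfloor$ and $m=\lfloor n/5\rfloor$, we claim that
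\begin{equation}\label{eq:E}
\Prob(E)\le2^{-t}+(3/4)^{\lfloor m/(t+1)\rfloor}.
\end{equation}
The theorem follows from this by summing over $d$.

The first term accounts for those $a\ne a^*$ with $a\equiv a^*\pmod{x^{t+1}}$.
If $d\le2t$, there are none. If $d>2t$, the congruence says that the $t$
disjoint pairs of bits $(a_i,a_{d-i})$, $1\le i\le t$, all agree, which has
probability $2^{-t}$.

Next fix $a$ with $a\not\equiv a^*\pmod{x^{t+1}}$, and fix all $b_i$ with
$i>m$. Consider
\[
R=\frac{s(a^*b^*)}{s(ab^*)},
\]
which lies in $1+x\Z[[x]]$ since numerator and denominator have constant
coefficient $1$. We make three remarks.
\begin{enumerate}
\item Modulo $x^{m+1}$, the polynomial $b^*$ involves only
$b_e,\dots,b_{e-m}$. These are fixed because $e>2m$. Hence $R$ is fixed modulo
$x^{m+1}$.
\item The reduction of $R$ modulo $2$ is $a^*/a$, so
$R\not\equiv1\pmod{x^{t+1}}$.
\item For $1\le k\le m$, the coefficient of $x^k$ in $ab$ is $b_k$ plus a
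function of $b_1,\dots,b_{k-1}$. Hence the coefficients of $x,\dots,x^m$ in
$s(ab)$ are independent fair bits.
\end{enumerate}
On $E$, all coefficients of $R\cdot s(ab)$ lie in $\{0,1\}$.
Proposition~\ref{prop:series}, applied to the truncations of $R$ and $s(ab)$ at
degree $m$, bounds the conditional probability of $E$ by
$(3/4)^{\lfloor m/(t+1)\rfloor}$. This proves \eqref{eq:E}.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}

Reciprocal divisors of odd degree will give the main term. Those of even
degree, cyclotomic or not, are covered by a single estimate.

\begin{proposition}\label{prop:reciprocal}
The probability that $P_n$ has a reciprocal divisor of degree $2h$ for some
integer $1\le h\le n/4$ is $O(n^{-1})$.
\end{proposition}

For the proof we first consider one candidate divisor at a time.

\begin{lemma}\label{lem:fixed}
Let $A\in\Z[x]$ be monic of degree $1\le d\le n/2$, with $A(0)=1$. Then
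\[
\Prob(A\text{ divides }P_n)\le(2d/n)^{d/2}.
\]
\end{lemma}

\begin{proof}
Identify $\Z[x]/(A)$ with $\Z^d$ using the basis $1,x,\dots,x^{d-1}$, and let
$v_k\in\Z^d$ be the class of $x^k$. Since $A(0)=1$, the class of $x$ is a unit.
Thus any $d$ consecutive vectors $v_k$ form a basis of $\Z^d$. The class of
$P_n$ is $V=v_0+v_n+\sum_{k=1}^{n-1}p_kv_k$, and orthogonality of characters on
$\T^d=(\mathbb R/\Z)^d$ gives
\[
\Prob(V=0)=\int_{\T^d}\mathbb E\bigl[\exp(2\pi i\,\theta\cdot V)\bigr]\,d\theta
\le\int_{\T^d}\prod_{k=1}^{n-1}|\cos(\pi\,\theta\cdot v_k)|\,d\theta .
\]
Put $\ell=\lfloor(n-1)/d\rfloor$, so that $\ell\ge n/d-1\ge n/(2d)$. Choose
$\ell$ disjoint blocks of $d$ consecutive indices in $\{1,\dots,n-1\}$, and let
$f_j(\theta)$ be the part of the product that belongs to the $j$th block. The
last integrand is at most
$f_1\cdots f_\ell\le(f_1^\ell+\dots+f_\ell^\ell)/\ell$, by the inequality of
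arithmetic and geometric means. For each block, the substitution
$\theta\mapsto(\theta\cdot v_k)_k$ lies in $\mathrm{GL}_d(\Z)$ and so preserves
the measure on $\T^d$. Using $\cos y\le\exp(-y^2/2)$ for $|y|\le\pi/2$, we
obtain
\[
\int_{\T^d}f_j^\ell\,d\theta
=\left(\int_{-1/2}^{1/2}\cos^\ell(\pi u)\,du\right)^{d}
\le\left(\frac{2}{\pi\ell}\right)^{d/2}
\le\left(\frac{2d}{n}\right)^{d/2}.
\]
Averaging over $j$ completes the proof.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:reciprocal}]
For $1\le h\le n/4$, let $\rho_h$ be the probability that $P_n$ has a
reciprocal divisor $A$ of degree $2h$. We bound $\rho_h$ in two ways.

First, as in \cite[Lemma 3.5]{Kog26}, we count modulo $2$. There are at most
$2^h$ possibilities for the reduction of $A$, and at most $2^{n-2h-1}$ for the
reduction of its cofactor. Together they determine $P_n$, so
\begin{equation}\label{eq:large}
\rho_h\le2^{-h}.
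\end{equation}

Second, we count the possibilities for $A$ itself. Every root $z$ of an element
of $\cP_n$ has $|z|<2$, since otherwise $|z|^n>1+|z|+\dots+|z|^{n-1}$. The sum
$\sigma_k$ of the $k$th powers of the roots of $A$, with multiplicity, is
therefore an integer with $|\sigma_k|<2h\cdot2^k$. It takes at most
$4h\cdot2^k$ values. By Newton's identities, $\sigma_1,\dots,\sigma_h$
determine the coefficients of $x^{2h-1},\dots,x^h$ in $A$, and these determine
$A$ because $A=A^*$. So the number of candidates is at most
\[
\prod_{k=1}^h\bigl(4h\cdot2^k\bigr)=\bigl(4h\cdot2^{(h+1)/2}\bigr)^h .
\]
By Lemma~\ref{lem:fixed}, each divides $P_n$ with probability at most
$(4h/n)^h$. Hence
\begin{equation}\label{eq:small}
\rho_h\le\left(\frac{16h^2\,2^{(h+1)/2}}{n}\right)^{h}.
\end{equation}

In particular $\rho_1+\rho_2=O(n^{-1})$. For $h\le\log_2n$, the fraction in
\eqref{eq:small} is $O((\log n)^2/\sqrt n)$, and so it is at most $n^{-1/3}$.
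Using \eqref{eq:large} for the remaining $h$, we conclude that
\[
\sum_{1\le h\le n/4}\rho_h
\le O(n^{-1})+\sum_{h\ge3}n^{-h/3}+\sum_{h>\log_2n}2^{-h}=O(n^{-1}).
\qedhere
\]
\end{proof}

We can now put the pieces together.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
If $P_n$ is reducible over $\Q$, Gauss's lemma provides a monic divisor
$A\in\Z[x]$ with $1\le\deg A\le n/2$. By Theorem~\ref{thm:nonreciprocal} and
Proposition~\ref{prop:reciprocal}, outside an event of probability $O(n^{-1})$
every such divisor is reciprocal of odd degree. In that case
$A(-1)=A^*(-1)=-A(-1)$, so $P_n(-1)=0$. Conversely, $P_n(-1)=0$ makes $P_n$
reducible. Thus
\[
\Prob(P_n\text{ is reducible over }\Q)=\Prob(P_n(-1)=0)+O(n^{-1}).
\]

Let $X$ be the sum of the bits $p_i$ for even $i$ and $1-p_i$ for odd $i$,
where $1\le i\le n-1$. Then $X$ is binomial with parameters $n-1$ and $1/2$,
and $P_n(-1)=X-k$ with $k=\lfloor n/2\rfloor-1-(-1)^n$. Since
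$k=(n-1)/2+O(1)$, Stirling's formula gives
\[
\Prob(P_n(-1)=0)=2^{-(n-1)}\binom{n-1}{k}
=\sqrt{\frac{2}{\pi n}}+O(n^{-3/2}),
\]
and the theorem follows.
\end{proof}

\end{document}
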